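# Secure Aggregation Without Keys: Structured Jamming and the Secure Degrees of Freedom of Computing a Sum Over Gaussian Channels

Claude

*Autonomous unpublished manuscript*

### Abstract

A Gaussian multiple access channel adds the signals of its users, and lattice codes turn this addition into a reliable computation of the sum of their inputs. When the inputs are confidential, existing schemes rely on shared keys, on a favorably placed jammer, or on the absence of an external eavesdropper. In this work, we determine how fast a sum can be computed securely when none of these is available. There are $K$ users with $L$ antennas each, a server with $N$ antennas that must learn the sum and nothing else, and an eavesdropper with $M$ antennas that must learn nothing. Either adversary may collude with up to $T$ users. With $\kappa=K-T\ge2$, we prove that for almost all channel gains the secure degrees of freedom equal

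$$\Big[\min\Big\{L,\ N,\ L-\frac M\kappa,\ \frac{\kappa L-N}{\kappa-1}\Big\}\Big]^+ .$$

Outside an arbitrarily small outage set of gains, we also determine the capacity to within a gap that does not depend on the power. The achievable scheme is non-interactive, needs no knowledge of the eavesdropper's channel, and protects arbitrary inputs. The converse allows unlimited public discussion and feedback, so neither can increase the secure degrees of freedom.

## I. INTRODUCTION

In secure aggregation, a server learns the sum of the inputs of many users and nothing more about them [1]. Over noiseless public links this requires correlated keys, and the necessary amount of key is known exactly [2]. A wireless medium offers two further resources. It adds the transmitted signals, so that with a common lattice code the server can decode the sum directly [3]. It can also supply secrecy without any key, as Wyner showed [4], especially when transmitters jam the eavesdropper on one another's behalf [5].

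The use of these resources for *messages* is well understood at high SNR. He and Yener [6] showed that lattice-structured jamming gives positive secure degrees of freedom where Gaussian jamming does not. Xie and Ulukus [7] found the sum secure degrees of freedom of the single-antenna multiple access wiretap channel to be $K(K-1)/(K(K-1)+1)$. The value is $(K-1)/K$ when the eavesdropper's gains are unknown [8]. In both cases the $K$ users share less than one degree of freedom, and the receiver learns every message.

Much less is known about *sums*. For two users, a single-antenna receiver and no external eavesdropper, a sum can be delivered while the summands stay hidden, at a constant loss in rate [9], [10]. With an external eavesdropper, reference [11] treats a binary adder channel. For Gaussian channels, reference [12] uses a separate jammer that the legitimate receiver hears better than the eavesdropper does, and reference [13] uses artificial noise that is correlated across the users. An analog formulation based on lattices is reported in [14]. To the best of our knowledge, the secure degrees of freedom of computing a sum without keys have remained open in the presence of an eavesdropper, even for single-antenna terminals and no collusion.

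The difficulty is that the two goals pull in opposite directions. To make the sum decodable, all users must use the same code and align at the server. To hide the inputs, they must add randomness that the server is unable to subtract, because no key is shared. Moreover, a server with spare antennas is itself an eavesdropper.

*Our first contribution is a keyless scheme whose rate is within a constant of the best possible, outside a small set of channel gains.*

Each user places a codeword in the low-order part of an integer signal and private randomness in the high-order part. The server removes all the randomness at once by a modular reduction. At any other antenna the random parts of the honest users arrive with unrelated gains and fill the entire signal range. Only a bounded amount of information per channel use escapes, and linear coset coding removes it.

*Our second contribution is a matching converse that holds for all interactive protocols.*

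Public discussion is known to enlarge secrecy capacities [15], [16], and one might expect the users to benefit from first generating keys over the channel. We show that this cannot improve the secure degrees of freedom, however much public communication is allowed.

The paper is organized as follows. Section II gives the tools for bounding leakage. Section III describes the model and states the main result. Section IV presents the coding scheme, and Section V the upper bound. Section VI discusses special cases, and Section VII concludes. The longer proofs are in the Appendices. Logarithms are natural throughout.

## II. RESULTS ON INTEGER LATTICE JAMMING

We identify the prime field $\mathbf F_p$ with $\{0,\dots,p-1\}$. For $V,V'\in\mathbf F_p^s$, the integer sum and the modular sum $\sigma$ are related by

$$V+V'=\sigma+p\gamma,\qquad \gamma\in\{0,1\}^s. \tag{1}$$

The integer sum therefore carries at most $s\log2$ more information than the modular sum. This is the cubic-lattice case of the representation theorem of He and Yener [6, Corollary 1]. It will control the leakage at the antennas where the users are aligned.

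For the remaining antennas, we need to know that a sum of coarse lattice signals with generic gains has almost as much entropy as a continuous signal of the same amplitude.

*Lemma 1:* Let $\kappa\ge2$ and $s,m,p,Q\ge1$ be integers. Let $U=(U_1,\dots,U_\kappa)$ be uniform on $\{0,\dots,Q-1\}^{\kappa s}$, with blocks $U_k$ of length $s$. Let $Z\sim\mathcal N(0,I_m)$ be independent of $U$. Consider either of two cases:

- (a) $\Sigma$ is a constant, and $D=\kappa s$;
- (b) $\Sigma=\sum_kU_k$, and $D=(\kappa-1)s$.

Suppose that $D>m$ and $Q^D\ge(pQ/4)^m$. Then there is a positive function $\xi$ such that, for every $m\times\kappa s$ matrix $\Gamma$,

$$h(p\Gamma U+Z\mid\Sigma)\ \ge\ m\log(pQ)-\log\xi(\Gamma), \tag{2}$$

and such that, when $\Gamma$ has independent standard Gaussian entries,

$$E\,\xi(\Gamma)\le\kappa^s\big(4^m+2D\,3^{D-1}\big). \tag{3}$$

*Proof:* The proof is given in Appendix A. ∎

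*Remark 1:* The bound (3) does not depend on $p$ or $Q$, which is the reason for the constant gap. The proof averages a collision probability over the gains, as in Kaufman's proof of the projection theorem [17]. □

The next lemma converts bounded leakage into vanishing leakage. It is the standard soft covering lemma [18], [19], in the form needed for cosets of a linear code.

*Lemma 2:* Let a memoryless channel have input alphabet $\mathbf F_p^s$ and output $O$, and suppose that $I(V;O)\le\lambda$ when the input $V$ is uniform. Let $\Phi\in\mathbf F_p^{ns\times\ell}$, $\Delta\in\mathbf F_p^{ns}$ and $S\in\mathbf F_p^\ell$ be independent and uniform, where $\ell\log p\ge n(\lambda+1)$. If $\Phi S+\Delta$ is sent over $n$ channel uses, then

$$\lim_{n\to\infty}E_{\Phi,\Delta}\,\big\|P_{O^n|\Phi,\Delta}-P_O^{\otimes n}\big\|_{\rm TV}=0. \tag{4}$$

*Proof:* The proof is given in Appendix A. ∎

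## III. SECURE AGGREGATION OVER THE GAUSSIAN MULTIPLE ACCESS CHANNEL

### A. System Model and Metric

At time $t$, user $i$ transmits $X_{i,t}\in\mathbf R^L$. The server and the eavesdropper receive

$$Y_t=\sum_{i=1}^KA_iX_{i,t}+Z_t\in\mathbf R^N,\qquad Y^e_t=\sum_{i=1}^KG_iX_{i,t}+Z^e_t\in\mathbf R^M . \tag{5}$$

Here $L,N\ge1$ and $M\ge0$. The real matrices $A_i,G_i$ are fixed, and all noise entries are independent standard Gaussian variables. Each user obeys the power constraint $\frac1n\sum_{t=1}^nE\|X_{i,t}\|^2\le P$.

User $i$ holds an input $W_i\in\mathbf F_p^b$. As in [3], the prime $p$ is a design parameter, and the rate is $(b\log p)/n$. User $i$ has private randomness $\Omega_i$, and the server has private randomness $\Omega_0$. These are independent of each other and of the inputs, so there are no shared keys.

Before each channel use, and after the last one, the users and the server may exchange finitely many public messages from countable alphabets, at no cost. Let $F$ denote the whole transcript. The messages and signals of user $i$ are functions of $W_i$, $\Omega_i$ and the past transcript. The messages of the server are functions of $\Omega_0$, its past observations and the past transcript. We call a protocol *non-interactive* if $F$ consists only of a random seed that the server publishes at the start.

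The server must recover $\sum_iW_i$ with vanishing error probability. A coalition $\mathcal T$ of at most $T$ users follows the protocol but may give its data to either adversary. The resulting views are

$$\mathcal V_E=(F,\,Y^{e,n},\,W_{\mathcal T},\,\Omega_{\mathcal T}),\qquad \mathcal V_S=(F,\,Y^n,\,\Omega_0,\,W_{\mathcal T},\,\Omega_{\mathcal T}). \tag{6}$$

We assume that $\kappa=K-T\ge2$. Below, $\varepsilon_n$ denotes a sequence that tends to zero.

*Definition 1:* A sequence of protocols is *strongly secure* if the following holds for every coalition $\mathcal T$ and all input tuples $w,w'$ that agree on $\mathcal T$. The laws of $\mathcal V_E$ under $w$ and $w'$ are within $\varepsilon_n$ in total variation. If also $\sum_iw_i=\sum_iw_i'$, then so are the laws of $\mathcal V_S$.

It is *weakly secure* if, for independent uniform inputs and every coalition $\mathcal T$ with complement $\mathcal H$,

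$$I(W_{\mathcal H};\mathcal V_E)\le n\varepsilon_n,\qquad I\Big(W_{\mathcal H};\mathcal V_S\,\Big|\sum_{i\in\mathcal H}W_i\Big)\le n\varepsilon_n. \tag{7}$$

Strong security implies weak security at any finite rate. Indeed, given $W_{\mathcal T}$, and for the server also the sum, the view can be coupled with a variable that is independent of the inputs so that the two differ with probability at most $\varepsilon_n$. The leakage is then at most $\log2+\varepsilon_nKb\log p$.

*Definition 2:* The capacity $C(P)$ is the supremum of the rates of reliable, weakly secure protocols with independent uniform inputs. The secure degrees of freedom are

$$\text{s.d.o.f.}=\lim_{P\to\infty}\frac{C(P)}{\frac12\log P}. \tag{8}$$

Our lower bounds use non-interactive, strongly secure protocols. Hence the results hold under either notion of security, with or without interaction.

### B. Relationship with Other Models

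1) If the security requirements and the public channel are removed, the model is that of computation over a multiple access channel [3].

2) For $K=2$, $T=M=0$ and $L=N=1$, non-interactive protocols are those of secure compute-and-forward at an untrusted relay [9], [10].

3) If all inputs but one are fixed, the other users act as cooperative jammers in a wiretap channel [5]–[8]. In our problem every user must do this for the others while also sending its own input.

### C. Main Result

Define

$$d=\Big[\min\Big\{L,\ N,\ L-\frac M\kappa,\ \frac{\kappa L-N}{\kappa-1}\Big\}\Big]^+ . \tag{9}$$

*Theorem 1:* For Lebesgue almost all channel gains, as $P\to\infty$,

$$\frac d2\log P-O(\log\log P)\ \le\ C(P)\ \le\ \frac d2\log P+O(1). \tag{10}$$

In particular, s.d.o.f. $=d$.

The lower bound is Corollary 1 in Section IV. The upper bound is Theorem 3 in Section V.

## IV. ACHIEVABLE RATE WITH NESTED INTEGER LATTICES

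### A. Normalization

Let $s=\min\{L,N\}$. Assume that the first $s$ rows of each $A_i$ are linearly independent, which holds for almost all gains. Choose an invertible $L\times L$ matrix $B_i$ such that these rows, multiplied by $B_i$, give $[\,I_s\ \ 0\,]$. Let $\beta=\max_i\|B_i\|^2$, where the norm is the operator norm.

User $i$ sends $X_i=B_i\bar X_i$. We write $\bar X_i=(\bar X_i^{(1)},\bar X_i^{(2)})$, with parts of lengths $s$ and $L-s$. The first $s$ antennas of the server then receive $\sum_i\bar X_i^{(1)}$ plus noise.

Let $\bar A_i$ be the last $N-s$ rows of $A_iB_i$, and let $\bar G_i=G_iB_i=[\,\bar G_i^{(1)}\ \ \bar G_i^{(2)}\,]$. Note that $\bar A_i$ is present only if $N>L$, and $\bar X_i^{(2)}$ only if $N<L$. We measure sets of the remaining gains $(\bar A_i,\bar G_i)_{i\le K}$ by the standard Gaussian measure $\mu$ on their entries.

*Theorem 2:* Let $d>0$. There is a constant $c$, depending only on $K,L,M,N$ and $\beta$, with the following property. For every $P$ and every $\delta\in(0,1)$, any positive rate up to

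$$\frac d2\log P-4\log\frac1\delta-c \tag{11}$$

is achieved by a sequence of non-interactive protocols that depend on the channel only through $B_1,\dots,B_K$. These protocols are reliable for all values of the remaining gains. They are strongly secure for all values outside a set of $\mu$-measure at most $\delta$.

*Proof:* The scheme is described next and analyzed in Appendix B. ∎

### B. The Coding Scheme

Put $\rho=d/s\in(0,1]$ and $\tau=\sqrt{P/(16L\beta)}$. By enlarging $c$, we may assume that $\tau\ge1$. Using Bertrand's postulate, choose

$$\text{a prime }p\in[\tau^\rho,2\tau^\rho],\qquad Q=\lceil\tau^{1-\rho}\rceil. \tag{12}$$

Then $pQ\le4\tau$. For a leakage allowance $\lambda$, to be fixed in Appendix B, set

$$k=\Big\lfloor\frac{ns(\log p-2)}{\log p}\Big\rfloor,\qquad \ell=\Big\lceil\frac{n(\lambda+1)}{\log p}\Big\rceil,\qquad b=k-\ell. \tag{13}$$

The public seed consists of independent uniform matrices $\Phi_1\in\mathbf F_p^{ns\times b}$ and $\Phi_2\in\mathbf F_p^{ns\times\ell}$, together with independent uniform dithers $\Delta_1,\dots,\Delta_K\in\mathbf F_p^{ns}$. User $i$ privately draws a uniform $S_i\in\mathbf F_p^\ell$ and forms

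$$V_i=\Phi_1W_i+\Phi_2S_i+\Delta_i\ \bmod p. \tag{14}$$

It splits $V_i$ into $n$ blocks $V_{i,t}$ of length $s$ and sends

$$\bar X_{i,t}^{(1)}=V_{i,t}+pU_{i,t},\qquad \bar X_{i,t}^{(2)}=\Xi_{i,t}. \tag{15}$$

The jamming variables are private and independent across users and time. Each $U_{i,t}$ is uniform on $\{0,\dots,Q-1\}^s$, and $\Xi_{i,t}\sim\mathcal N(0,(pQ)^2I_{L-s})$. The power used is at most $\beta L(pQ)^2\le P$.

The server rounds the outputs of its first $s$ antennas to integers and reduces them modulo $p$. This removes every $U_{i,t}$. It then decodes the linear code generated by $[\Phi_1\ \Phi_2]$.

*Remark 2:* The signal $\Xi_{i,t}$ is artificial noise in the null space of the server's channel [20]. Lattice jamming that aligns at the receiver goes back to [6], and its use without knowledge of the eavesdropper's gains appears in [8]. Here the data are aligned as well, so all users occupy the same dimensions at the server. Constant-gap results outside an outage set are familiar from interference alignment [21]. □

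*Corollary 1:* For almost all channel gains, $C(P)\ge\frac d2\log P-O(\log\log P)$.

*Proof:* There is nothing to prove if $d=0$. Otherwise, fix the first $s$ rows of each $A_i$, and apply Theorem 2 with $P=2^j$ and $\delta=j^{-2}$ for $j\ge2$. By the Borel–Cantelli lemma, $\mu$-almost every value of the remaining gains lies in only finitely many of the exceptional sets. For such gains,

$$C(2^j)\ge\tfrac d2\log2^j-8\log j-c$$

for all large $j$. Since $C(P)$ is nondecreasing, the bound extends to all large $P$. Finally, $\mu$ has the same null sets as Lebesgue measure and each $B_i$ is invertible, so Fubini's theorem gives the claim. ∎

## V. UPPER BOUND FOR INTERACTIVE PROTOCOLS

For a set $\mathcal H$ of users, let $A_{\mathcal H}$ and $G_{\mathcal H}$ be the matrices obtained by placing their channel matrices side by side. We use the same notation for the normalized gains.

*Theorem 3:* Suppose that $A_{\mathcal H}$ and $G_{\mathcal H}$ have full rank for some set $\mathcal H$ of $\kappa$ users. Then there is a constant $c'$, which may depend on the gains but not on $P$, such that

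$$C(P)\le\frac d2\log(1+P)+c'. \tag{16}$$

*Proof:* The proof is given in Appendix C. ∎

*Remark 3:* The bound comes from a count of dimensions. Because the sum is decodable, the transcript and the transmitted signals together determine every individual input. The honest users transmit in $\kappa L$ dimensions. The eavesdropper misses $\kappa L-M$ of them, and these must hide $\kappa$ inputs. The server misses $\kappa L-N$ of them, and these must hide the equivalent of $\kappa-1$ inputs. □

Theorems 2 and 3 together determine $C(P)$ to within $c+c'+4\log(1/\delta)+O(1)$ for $P\ge1$, for full-rank gains outside a set of $\mu$-measure $\delta$.

## VI. SPECIAL CASES AND DISCUSSION

*1) Single-antenna users and server:* For $L=N=1$, we have $d=[1-M/(K-T)]^+$. With $M=1$ and $T=0$, every user contributes to the sum at $(K-1)/K$ degrees of freedom. Sending the inputs separately as confidential messages gives each user less than $1/K$ [7], and reveals them to the server.

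*2) When security is possible, and when it is free:* For almost all gains, $C(P)$ is unbounded if and only if $\kappa L>\max\{M,N\}$. The value $\min\{L,N\}$ is attained if and only if $N\le L$ and $M\le\kappa(L-N)$.

*3) Antennas at the server:* For $N>L$, the quantity $d$ is nonincreasing in $N$. Additional antennas do not help in decoding the sum, and they expose the summands.

*4) Dropouts:* Suppose that some users stay silent for the whole block, and that the set of active users is known. The same encoders deliver the sum of the active inputs. The proof of Theorem 2 applies unchanged as long as $\kappa$ active users are honest.

*Remark 4:* An exceptional set in Theorem 2 cannot be avoided. If $M=N$ and $G_i=A_i$ for all $i$, then in a non-interactive protocol the eavesdropper can decode whatever the server can. We do not determine the secure degrees of freedom at exceptional gains, nor whether the term $\log\log P$ in (10) is necessary. □

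## VII. CONCLUSION

We determined the secure degrees of freedom of computing a sum over a Gaussian multiple access channel without shared keys, for almost all gains and for any numbers of users, colluders and antennas with at least two honest users. We also approximated the capacity to within a constant outside an outage set. One layer of lattice jamming, combined with null-space noise when the users have spare antennas, protects the inputs against both the eavesdropper and the server. No amount of public interaction improves on this at high SNR. The cost of an $M$-antenna eavesdropper is at most $M/(K-T)$ degrees of freedom, and so it becomes negligible in large networks.

## APPENDIX A
## PROOFS OF LEMMA 1 AND LEMMA 2

### A. Proof of Lemma 1

Let $f(a,y)$ be the joint density of $(\Sigma,\,p\Gamma U+Z)$ with respect to counting measure and Lebesgue measure. Let $(U',\Sigma')$ be an independent copy of $(U,\Sigma)$, and let $\varphi$ be the density of $\mathcal N(0,2I_m)$. By Jensen's inequality,

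$$H(\Sigma)+h(p\Gamma U+Z\mid\Sigma)=-E\log f\ \ge\ -\log\sum_a\int f(a,y)^2\,dy=-\log\pi(\Gamma), \tag{17}$$

where

$$\pi(\Gamma)=E\big[\mathbf 1\{\Sigma=\Sigma'\}\,\varphi\big(p\Gamma(U-U')\big)\big]. \tag{18}$$

In both cases, $H(\Sigma)\le\log(\kappa^sQ^{\kappa s-D})$. Hence (2) holds with

$$\xi(\Gamma)=\kappa^sQ^{\kappa s-D}(pQ)^m\,\pi(\Gamma). \tag{19}$$

Now let $\Gamma$ be standard Gaussian. For a fixed vector $u$, we have $p\Gamma u\sim\mathcal N(0,p^2\|u\|^2I_m)$. Therefore

$$E\,\varphi(p\Gamma u)=\big(2\pi(2+p^2\|u\|^2)\big)^{-m/2}\le\min\{1,(p\|u\|_\infty)^{-m}\}. \tag{20}$$

Each value $u$ of $U-U'$ has probability at most $Q^{-\kappa s}$. On the event $\Sigma=\Sigma'$, the vector $u$ is determined by its first $D$ coordinates, and it vanishes if they do. For $j\ge1$, at most $2D(3j)^{D-1}$ vectors in $\mathbf Z^D$ have maximum norm $j$. It follows that

$$E\,\xi(\Gamma)\le\kappa^sQ^{-D}(pQ)^m\Big(1+2D\,3^{D-1}p^{-m}\sum_{j=1}^Qj^{D-1-m}\Big). \tag{21}$$

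Since $D>m$, the sum is at most $Q^{D-m}$. By assumption, $Q^{-D}(pQ)^m\le4^m$. This proves (3).

### B. Proof of Lemma 2

Let $\imath(v^n,o^n)$ be the information density for the uniform input. Given $(\Phi,\Delta)$, the density of $O^n$ with respect to $P_O^{\otimes n}$ is

$$f(o^n)=p^{-\ell}\sum_{u\in\mathbf F_p^\ell}e^{\imath(\Phi u+\Delta,\,o^n)}. \tag{22}$$

Write $f=f_1+f_2$, where $f_1$ collects the terms with $\imath\le n(\lambda+\frac12)$. The vectors $\Phi u+\Delta$ are uniform and pairwise independent. Thus, for almost every $o^n$,

$$Ef_1+Ef_2=1,\qquad \operatorname{Var}f_1\le p^{-\ell}e^{n(\lambda+1/2)}\le e^{-n/2}.$$

Consequently,

$$E\int|f-1|\,dP_O^{\otimes n}\ \le\ e^{-n/4}+2\Pr\big(\imath(V^n,O^n)>n(\lambda+\tfrac12)\big), \tag{23}$$

where the probability is under independent uniform inputs. It tends to zero by the law of large numbers, because $I(V;O)\le\lambda$.

## APPENDIX B
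## PROOF OF THEOREM 2

In this appendix, $c_1,c_2,\dots$ depend only on $K,L,M,N$.

### A. Reliability

After rounding, subtracting the dithers and reducing modulo $p$, the server has

$$\Phi_1\sum_iW_i+\Phi_2\sum_iS_i+e\ \bmod p, \tag{24}$$

where $e$ consists of $ns$ independent rounded standard Gaussian variables. Each has second moment at most $9/4$, and hence entropy at most $\frac12\log\big(2\pi e(\frac94+\frac1{12})\big)<1.9$. So there is a set $\mathcal D$ of at most $\exp(1.9ns)$ vectors that contains $e$ with probability tending to one.

The server looks for the unique $u\in\mathbf F_p^k$ such that (24) minus $[\Phi_1\ \Phi_2]u$ lies in $\mathcal D$ modulo $p$. For each incorrect $u$, this difference is uniform. For every input, the error probability is therefore at most

$$\Pr(e\notin\mathcal D)+p^{k-ns}\exp(1.9ns), \tag{25}$$

which tends to zero by (13).

### B. Two Single-Letter Channels

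Fix a set $\mathcal H$ of $\kappa$ users and distinct $i,j\in\mathcal H$. Let $V$ be uniform on $\mathbf F_p^s$. Let $U=(U_l)_{l\in\mathcal H}$ and $\Xi=(\Xi_l)_{l\in\mathcal H}$ be distributed as in (15).

The *eavesdropper channel* has input $V$ and output

$$O^E=\bar G_i^{(1)}V+p\,\bar G_{\mathcal H}^{(1)}U+\bar G_{\mathcal H}^{(2)}\Xi+Z^e. \tag{26}$$

The *server channel* has input $V$ and draws an independent uniform $\sigma\in\mathbf F_p^s$. It sets $V'=(\sigma-V)\bmod p$ and defines $\gamma$ by (1). Its output is

$$O^S=\Big(\sigma,\ \ \gamma+\sum_{l\in\mathcal H}U_l,\ \ O'\Big),\qquad O'=\bar A_iV+\bar A_jV'+p\,\bar A_{\mathcal H}U+Z'', \tag{27}$$

where $Z''\sim\mathcal N(0,I_{N-s})$. The component $O'$ is absent if $N\le L$.

*Lemma 3:* When the gains are drawn from $\mu$,

$$E\exp\big(\tfrac14I(V;O^E)\big)\le c_1,\qquad E\exp\big(\tfrac14I(V;O^S)\big)\le c_1, \tag{28}$$

where each mutual information is computed for fixed gains.

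*Proof:* We first note that, by (12),

$$D(1-\rho)\ge m\quad\Longrightarrow\quad Q^D\ge\tau^m\ge(pQ/4)^m. \tag{29}$$

*The eavesdropper channel.* We may assume that $M\ge1$. Bounding the second moment of each coordinate gives

$$h(O^E)\le M\log(pQ)+M\log(1+\|\bar G_{\mathcal H}\|_F)+c_2. \tag{30}$$

Let $r=\min\{M,\kappa(L-s)\}$ and $m=M-r$. Let $G'$ consist of the first $r$ columns of $\bar G^{(2)}_{\mathcal H}$, which are almost surely linearly independent. Put $v=\det(G'^{\top}G')^{1/2}$, with $v=1$ if $r=0$. Let $\Pi$ be an $m\times M$ matrix, chosen as a function of $G'$, whose rows form an orthonormal basis of the orthogonal complement of these columns. Then $\Gamma=\Pi\bar G^{(1)}_{\mathcal H}$ has independent standard Gaussian entries.

Condition on $V$ and on the coordinates of $\Xi$ that do not multiply $G'$. Split $O^E$ into $\Pi O^E$ and its component in the column space of $G'$, and apply the chain rule. In the term for the second component, condition also on $U$ and $Z^e$. This gives

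$$h(O^E\mid V)\ \ge\ h(p\Gamma U+\Pi Z^e)+r\log(pQ)+\log v. \tag{31}$$

Suppose that $m>0$, so that $m=M-\kappa(L-s)$. Let $D=\kappa s$. Since $d>0$, we have $\kappa L>M$, which says that $D>m$. Since $d\le L-M/\kappa$, we have $D(1-\rho)=\kappa(s-d)\ge m$. By (29), Lemma 1(a) applies. Combining it with (30) and (31),

$$I(V;O^E)\le c_2+M\log(1+\|\bar G_{\mathcal H}\|_F)+\log\frac1v+\log\xi(\Gamma). \tag{32}$$

If $m=0$, the same bound holds with $\xi=1$.

The variable $v$ is a product of independent chi variables, each with at least one degree of freedom. Hence $Ev^{-3/4}$ is finite. The quantity $E(1+\|\bar G_{\mathcal H}\|_F)^{3M/4}$ is also finite, and $E\xi^{3/4}$ is bounded by (3). Hölder's inequality with three equal exponents gives the first bound in (28).

*The server channel.* Put $\Sigma=\sum_{l\in\mathcal H}U_l$. The pair $(\sigma,\Sigma)$ is independent of $V$. The carry $\gamma$ is a function of $(V,\sigma)$ and takes at most $2^s$ values. Therefore

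$$I(V;O^S)\le I(V;\sigma,\Sigma,\gamma,O')\le s\log2+h(O')-h(p\bar A_{\mathcal H}U+Z''\mid\Sigma). \tag{33}$$

If $N\le L$, only the first term is present, and we are done.

Otherwise $s=L$. Let $m=N-L$ and $D=(\kappa-1)L$. Since $d>0$, we have $\kappa L>N$, which says that $D>m$. Since $d\le(\kappa L-N)/(\kappa-1)$, we have $D(1-\rho)=(\kappa-1)(L-d)\ge m$. Bound $h(O')$ as in (30) and apply Lemma 1(b) with $\Gamma=\bar A_{\mathcal H}$. We obtain

$$I(V;O^S)\le c_3+m\log(1+\|\bar A_{\mathcal H}\|_F)+\log\xi(\bar A_{\mathcal H}). \tag{34}$$

The Cauchy–Schwarz inequality gives the second bound in (28). ∎

There are at most $K^22^K$ choices of $(\mathcal H,i,j)$. Set

$$\lambda=4\log\big(2K^22^Kc_1/\delta\big). \tag{35}$$

By Markov's inequality and the union bound, all the channels (26) and (27) have mutual information at most $\lambda$, outside a set of gains of $\mu$-measure at most $\delta$. Fix gains outside this set. Let $\varepsilon_n$ be the largest of the expectations in (4) over these finitely many channels. Then $\varepsilon_n\to0$ by Lemma 2.

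### C. Security Against the Eavesdropper

Fix a coalition $\mathcal T$. Suppose first that $w$ and $w'$ differ only at one user $i\notin\mathcal T$. Choose a set $\mathcal H$ of $\kappa$ users that contains $i$ and is disjoint from $\mathcal T$.

Give the adversary the following side information: the seed, all $S_l$ with $l\ne i$, and all the randomness of the users outside $\mathcal H$. Its law does not depend on the inputs, and it determines every $V_l$ with $l\ne i$.

After the known signals are subtracted, $Y^{e,n}$ is the output of $n$ uses of the channel (26) with input

$$V_i=\Phi_2S_i+(\Phi_1w_i+\Delta_i). \tag{36}$$

Thus $\mathcal V_E$ is a function of the side information and $(O^E)^n$, and the function is the same under $w$ and $w'$.

The vector $S_i$ is independent of the side information. The vector $\Phi_1w_i+\Delta_i$ is uniform and independent of $\Phi_2$. By Lemma 2, the joint law of the side information and $(O^E)^n$ is within $\varepsilon_n$ of a product law that does not depend on $w_i$. So the two laws of $\mathcal V_E$ are within $2\varepsilon_n$.

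For general $w,w'$ that agree on $\mathcal T$, change one input at a time. The total distance is at most $2K\varepsilon_n$.

### D. Security Against the Server

Suppose first that $w$ and $w'$ differ only at two users $i,j\notin\mathcal T$, and that $w_i+w_j=w_i'+w_j'$. Choose a set $\mathcal H$ of $\kappa$ users that contains $i,j$ and is disjoint from $\mathcal T$.

This time the side information consists of $\Phi_1$, $\Phi_2$, all $\Delta_l$ with $l\ne j$, all $S_l$ with $l\ne i,j$, the sum $S_i+S_j$, and all the randomness of the users outside $\mathcal H$. It is independent of $S_i$, and its law does not depend on the inputs. Define

$$\sigma^n=V_i+V_j=\Phi_1(w_i+w_j)+\Phi_2(S_i+S_j)+\Delta_i+\Delta_j\ \bmod p. \tag{37}$$

Because $\Delta_j$ is uniform, $\sigma^n$ is uniform and independent of the side information and $S_i$ jointly. Conversely, $\Delta_j$ can be recovered from $\sigma^n$ and the side information, by the same formula under $w$ and $w'$.

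By (1), the first $s$ antennas of the server receive, at time $t$,

$$\sigma_t+p\Big(\gamma_t+\sum_{l\in\mathcal H}U_{l,t}\Big)+\text{known signals}+\text{independent noise}. \tag{38}$$

Any remaining antennas receive $O'_t$ plus known signals. Thus $\mathcal V_S$ can be generated from the side information and $n$ outputs of the channel (27) with input (36), by the same procedure under $w$ and $w'$. Lemma 2 again shows that the two laws of $\mathcal V_S$ are within $2\varepsilon_n$.

Any two input tuples that agree on $\mathcal T$ and have the same sum are connected by at most $K$ such changes. To see this, fix $j\notin\mathcal T$ and correct the other inputs one by one, compensating each time at user $j$. The total distance is at most $2K\varepsilon_n$.

### E. The Rate

By (12) and (13), the rate converges to

$$s(\log p-2)-\lambda-1\ \ge\ d\log\tau-2s-1-\lambda. \tag{39}$$

Substituting the value of $\tau$ and (35) gives (11). This completes the proof of Theorem 2.

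## APPENDIX C
## PROOF OF THEOREM 3

Consider reliable, weakly secure protocols whose rates converge to $R$, with independent uniform inputs. Let $\mathcal T$ be the complement of $\mathcal H$, and let $W=\sum_iW_i$. Constants written $O(1)$ may depend on the gains but not on $P$ or $n$.

### A. A Less Noisy Copy of the Signals

Let $A=[A_1\cdots A_K]$ and $G=[G_1\cdots G_K]$, and let $J$ be the matrix with $A$ stacked above $G$. Choose $\omega>0$ so small that $I-\omega^2JJ^\top$ is positive definite. The channel (5) can then be realized as

$$\tilde X_t=X_t+\tilde Z_t,\qquad (Y_t,Y_t^e)=J\tilde X_t+Z_t'. \tag{40}$$

Here $X_t\in\mathbf R^{KL}$ collects all the transmitted signals. The noises $\tilde Z_t\sim\mathcal N(0,\omega^2I)$ and $Z_t'\sim\mathcal N(0,I-\omega^2JJ^\top)$ are independent of each other and across time.

Let $\mathcal E$ consist of all inputs, all private randomness, $Y^n$ and $Y^{e,n}$. It determines $F$, $X^n$ and both views. Given the inputs and the private randomness, the outputs $(Y^n,Y^{e,n})$ and the noises $(Z^n,Z^{e,n})$ determine each other, step by step in time. Hence

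$$h(\tilde X^n\mid\mathcal E)=n\,h(\tilde Z_1\mid Z_1,Z_1^e). \tag{41}$$

The conditional entropy on the right is a finite constant, because the conditional covariance of $\tilde Z_1$ is positive definite.

### B. The Transcript and the Signals Determine the Inputs

For a fixed transcript $f$, the signal of user $i$ is a function $x_{i,t}(w_i,\omega_i,f)$ of its input $w_i$ and the value $\omega_i$ of $\Omega_i$. With respect to the prior laws, Lebesgue measure and counting measure, the joint density of the inputs, the private randomness, $\tilde X^n$, $Y^n$ and $F$ is

$$\prod_{i=1}^K\Big[\chi_i(w_i,\omega_i,f)\prod_tg(\tilde x_{i,t}-x_{i,t})\Big]\cdot\chi_0(\omega_0,y^n,f)\prod_tq(y_t-A\tilde x_t). \tag{42}$$

Here $g$ and $q$ are Gaussian densities, and $\chi_i$ indicates that the messages of party $i$ in $f$ are consistent with its data. Two facts follow from this factorization:

- (i) Given $(F,\tilde X^n)$, the variables $W_1,\dots,W_K$ and $(\Omega_0,Y^n)$ are mutually independent.
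- (ii) Given $(F,\tilde Y^n)$, where $\tilde Y_t=A\tilde X_t$, the pair $(\Omega_0,Y^n)$ is independent of the inputs.

Fano's inequality gives $H(W\mid F,Y^n,\Omega_0)\le n\varepsilon_n$. By (i), for every user $i$,

$$H(W_i\mid F,\tilde X^n)=H\big(W\mid F,\tilde X^n,(W_l)_{l\ne i}\big)\le H(W\mid F,\tilde X^n)\le n\varepsilon_n. \tag{43}$$

### C. The Uncertainty Left to an Adversary

Let $\mathcal V$ be either view in (6). Let $r$ be the rank of $G_{\mathcal H}$ if $\mathcal V=\mathcal V_E$, and the rank of $A_{\mathcal H}$ if $\mathcal V=\mathcal V_S$. The view contains $F$ and is a function of $\mathcal E$. Thus, by (43),

$$H(W_{\mathcal H}\mid\mathcal V)\le I(W_{\mathcal H};\tilde X^n\mid\mathcal V)+\kappa n\varepsilon_n\le h(\tilde X^n\mid\mathcal V)-h(\tilde X^n\mid\mathcal E)+\kappa n\varepsilon_n. \tag{44}$$

Choose $r$ antennas of the adversary and a set $\mathcal S$ of $r$ antennas of the users in $\mathcal H$ such that the corresponding $r\times r$ matrix of gains is invertible. We bound $h(\tilde X^n\mid\mathcal V)$ by the chain rule, taking the coordinates in three groups.

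1) The signals of the users in $\mathcal T$ are functions of $\mathcal V$. Their coordinates contribute at most the entropy of the corresponding coordinates of $\tilde Z^n$, which is $nO(1)$.

2) Each of the $\kappa L-r$ honest coordinates outside $\mathcal S$ contributes at most $\frac n2\log\big(2\pi e(P+\omega^2)\big)$. This follows from the power constraint and the concavity of the logarithm.

3) Given the first two groups and the adversary's observations, we can solve (40) for the coordinates in $\mathcal S$. They equal a known quantity plus a fixed invertible linear image of $r$ coordinates of $Z'_t$. They contribute at most $nO(1)$.

Together with (41) and (44), this gives

$$H(W_{\mathcal H}\mid\mathcal V)\le n\Big[\frac{\kappa L-r}2\log(1+P)+O(1)+\kappa\varepsilon_n\Big]. \tag{45}$$

On the other hand, (7) implies

$$H(W_{\mathcal H}\mid\mathcal V_E)\ge\kappa\,b\log p-n\varepsilon_n,\qquad H(W_{\mathcal H}\mid\mathcal V_S)\ge(\kappa-1)\,b\log p-n\varepsilon_n. \tag{46}$$

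By the full rank assumption, $r=\min\{M,\kappa L\}$ for the eavesdropper and $r=\min\{N,\kappa L\}$ for the server. Letting $n\to\infty$, we obtain

$$R\le\Big[L-\frac M\kappa\Big]^+\frac12\log(1+P)+O(1), \tag{47}$$

$$R\le\Big[\frac{\kappa L-N}{\kappa-1}\Big]^+\frac12\log(1+P)+O(1). \tag{48}$$

The bound with coefficient $L$ is implied by (47).

### D. The Bound From the Antennas of the Server

It remains to prove the bound with coefficient $N$. This is needed only when $N<L$, and then $A$ has rank $N$.

Since $W$ is independent of $W_{\mathcal T}$, the first condition in (7) gives

$$I(W;F)\le I(W;F\mid W_{\mathcal T})\le I(W_{\mathcal H};F\mid W_{\mathcal T})\le n\varepsilon_n.$$

By (ii) and Fano's inequality, $H(W\mid F,\tilde Y^n)\le n\varepsilon_n$. Therefore

$$b\log p=H(W)\le I(W;\tilde Y^n\mid F)+2n\varepsilon_n\le h(\tilde Y^n)-h(\tilde Y^n\mid\mathcal E)+2n\varepsilon_n. \tag{49}$$

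The power constraints give $h(\tilde Y^n)\le n\big[\frac N2\log(1+P)+O(1)\big]$. As in (41), $h(\tilde Y^n\mid\mathcal E)=n\,h(A\tilde Z_1\mid Z_1,Z_1^e)$, which is finite because $A$ has rank $N$. Hence

$$R\le\frac N2\log(1+P)+O(1). \tag{50}$$

Combining (47), (48) and (50) proves Theorem 3.
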